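\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathbb{C}^{\times}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\dw}{\mathsf{w}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ver}{\mathbf{V}}
\newcommand{\sver}{\mathbb{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
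\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Branching and reflection of vertex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a branching rule for the quasimap vertex function of any Nakajima quiver variety, along any partition of the vertices of the quiver. It extends the rule of Dinkins, Krylov, and Lance for slant sums, and it needs no assumption on torus fixed points. By branching at a single vertex, we determine how vertex functions transform under reflection functors.

As a consequence, we prove their factorization conjecture for zero-dimensional quiver varieties, for every quiver and every generic stability condition. We also deduce Okada's conjectural $(q,t)$-hook formula for all $d$-complete posets.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Slant sums and vertex functions}

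The \emph{vertex function} of a Nakajima quiver variety $X$ records equivariant $K$-theoretic counts of quasimaps from $\mathbb{P}^1$ to $X$ \cite{Ok}. Dinkins, Krylov, and Lance \cite{DKL} studied it for a \emph{slant sum}, in which a gauge vertex $\star_1$ of one quiver gauge theory serves as the framing at a vertex $\star_2$ of another.

Their main result \cite[Theorem 1.2]{DKL} is a branching rule. It writes the vertex function at a fixed point $p_1\# p_2$ as a sum of twisted vertex functions of the second theory. The two quivers are joined by one edge, and the stability parameter of the second has constant sign. Moreover $p_1$ must be \emph{split}: the tautological bundle at $\star_1$ must have distinct torus weights at $p_1$.

Our first theorem removes all of these restrictions. Let $Q$ be any quiver and let $Q_0=S_1\sqcup S_2$. The vertices in $S_1$ define a gauge group $G_1$ and a symplectic representation $\bM_1$ with moment map $\mm_1$. The vertices in $S_2$, with the gauge spaces of $S_1$ added to their framing, define a quiver variety $X_2$. The group $G_1$ acts on $X_2$ with a moment map $\varphi$, and $X$ is the reduction by $G_1$ of an open set $\Omega\subset\bM_1\times X_2$. For a cocharacter $\sigma$ of $G_1$, we lift the $\sigma$-twisted vertex function of $X_2$ to a class $\sver_2^\sigma$ on the closed subset where $\varphi$ has only nonnegative $\sigma$-weights.

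\begin{theorem}[Theorem \ref{thm:branch}]\label{intro:branch}
For every quiver variety $X$ with generic stability and every partition $Q_0=S_1\sqcup S_2$, the following holds in the equivariant $K$-theory of $X$:
\[
\ver_X=\sum_{\sigma}\zeta_1^{\deg\sigma}\,\Ind_{P_\sigma}^{G_1}\Big(N_\sigma(\cT_1)\cdot(\mm_1+\varphi)^!\big([\cO_{\bM_1^{\ge0}}]\boxtimes\sver_2^{\sigma}\big)\big|_\Omega\Big).
\]
\end{theorem}

Here $\zeta$ denotes the K\"ahler parameters, $N_\sigma(\cT_1)$ is an explicit product, $\Ind$ is a pushforward along a flag variety, and $(\,\cdot\,)^!$ is a Koszul pullback. Descendants may be inserted. Theorem \ref{thm:fixed} evaluates the formula at a glued fixed point, split or not. In the split case it returns the rule of \cite{DKL}.

\subsection{Reflections}

The case $S_2=\{i\}$ has a strong consequence. Let $\hbar$ be the weight of the symplectic form, let $q$ be the parameter rotating $\mathbb{P}^1$, and put $\kappa=q/\hbar$ and $\Phi(x)=\prod_{a\ge0}(1-xq^a)$. For $n\ge0$ set
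\begin{equation}\label{eq:E}
E_n(x)=\prod_{a=1}^{n}\frac{\Phi(\hbar\kappa^{n/2+1-a}x)}{\Phi(\kappa^{n/2+1-a}x)},\qquad E_{-n}(x)=E_n(x)^{-1}.
\end{equation}
Let $\mu=\sum_j\dw_j\varpi_j^\vee-\sum_j\dv_j\alpha_j^\vee$ be the coweight attached to $X$, and let $\theta$ be its stability parameter. At a vertex $i$ without loops, the reflection functor \cite{Lu,Ma,Na} identifies $X$ with the quiver variety $X'$ attached to $s_i\mu$ and $s_i\theta$. The two presentations have different quasimaps.

\begin{theorem}[Theorem \ref{thm:reflect}]\label{intro:reflect}
If $\theta_i>0$, then
\[
\ver_X(\zeta)=E_{-\langle\alpha_i,\mu\rangle}(\zeta_i)\,\ver_{X'}(\zeta'),\qquad\text{where }(\zeta')^{\beta}=\zeta^{s_i\beta}.
\]
\end{theorem}

For cotangent bundles of Grassmannians this is a known hypergeometric transformation. It goes back to \cite{LSW,HLNR} and was interpreted as a wall-crossing formula in \cite{HYY,Yo,OS}. The idea of dualizing one node while treating its neighbors as twisted framing comes from work on Seiberg duality \cite{BPZ,Zh}.

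For a general quiver, the transformation cannot simply be substituted into a sum over fixed quasimaps. These need not be isolated, and the moment map equations at the other vertices produce terms of the form $0/0$. We prove instead that the transformation holds in $K$-theory \emph{with supports}. It can then be passed through Theorem \ref{intro:branch}.

\subsection{Factorization for zero-dimensional quiver varieties}

Let $R(\mu)$ be the set of positive real roots $\beta$ with $\langle\beta,\mu\rangle<0$.

\begin{theorem}[Theorem \ref{thm:point}]\label{intro:point}
Let $X$ be a zero-dimensional quiver variety of any quiver, with generic stability $\theta$. Then
\[
\ver_X(\zeta)=\prod_{\beta\in R(\mu)}E_{-\langle\beta,\mu\rangle}\big(\zeta^{\operatorname{sgn}(\theta\cdot\beta)\,\beta}\big).
\]
In particular, \cite[Conjecture 1.5]{DKL} is true.
\end{theorem}

This conjecture was the motivation for the branching rule of \cite{DKL}. It was known in type $A$ \cite{DS,BD} and in type $D$ with minuscule framing \cite{DJ}, and the factorization was known for split slant sums of such cases \cite{DKL}. A proof in ADE type by Nakajima, Okounkov, and Zhou is announced in \cite[Remark 1.6]{DKL}; we have not seen it. Theorem \ref{intro:point} covers all affine and indefinite types as well. We do not address the companion conjecture on Coulomb branches \cite[Conjecture 1.7]{DKL}.

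The same argument shows that $\ver_X$ factorizes whenever $X_2$ is a point (Corollary \ref{cor:glue}). This was proved in \cite[Corollary 1.3]{DKL} for slant sums at split fixed points.

\subsection{Hook formulas for $d$-complete posets}

Slant sums originate in Proctor's theory of $d$-complete posets \cite{Pr1}. Okada conjectured a $(q,t)$-deformation of the Peterson--Proctor hook formula for these posets \cite[Conjecture 4.4]{Oka}. He proved it for shapes, shifted shapes, and rooted trees, and Ishikawa \cite{Is} proved it for birds and banners.

\begin{theorem}[Theorem \ref{thm:okada}]\label{intro:okada}
Okada's conjecture holds for every connected $d$-complete poset.
\end{theorem}

The proof is uniform: Okada's series is the vertex function of a point. The Calabi--Yau specialization of the corresponding cohomological vertex was expressed through reverse plane partitions by Dinkins, Karpov, and Krylov \cite{DKK}.

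\subsection{Outline}

Section \ref{sec:prelim} fixes conventions and recalls the localization formula. Section \ref{sec:branch} proves the branching rule, and Section \ref{sec:reflect} proves the reflection formula. Theorems \ref{intro:point} and \ref{intro:okada} are deduced in Section \ref{sec:cons}.

\section{Quiver varieties and vertex functions}\label{sec:prelim}

\subsection{Quiver varieties}

Let $Q=(Q_0,Q_1)$ be a finite quiver, possibly with loops and multiple edges. Fix spaces $V_i$ and $W_i$ of dimensions $\dv_i$ and $\dw_i$, and put
\[
\mathbf{N}=\bigoplus_{e\in Q_1}\Hom(V_{t(e)},V_{h(e)})\oplus\bigoplus_{i\in Q_0}\Hom(W_i,V_i),\qquad
\bM=\mathbf{N}\oplus\hbar^{-1}\mathbf{N}^*.
\]
Let $G=\prod_iGL(V_i)$ and $\bT=\mathsf{A}\times\Cs_\hbar$. Here $\mathsf{A}$ is any torus acting on $\mathbf{N}$ through the framing spaces and by rescaling edges. The moment map is an equivariant map $\mm:\bM\to\g^\flat:=\hbar^{-1}\g^*$. The weights of the virtual representation
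\[
\cT=\bM-\g-\g^\flat
\]
come in dual pairs $x$, $\hbar^{-1}x^{-1}$.

We treat the framing as an extra vertex $\infty$, with $V_\infty=\C$, joined to $i$ by $\dw_i$ edges. We call $\theta\in\mathbb{R}^{Q_0}$ \emph{generic} if its coordinates are linearly independent over $\mathbb{Q}$. Every stability chamber contains such a $\theta$, and we always take $\theta$ generic. Put $\theta_\infty=-\theta\cdot\dv$. A point of $\bM$ is \emph{stable} if $\theta\cdot\dim S\ge0$ for every subrepresentation $S$. By genericity, equality holds only when $S$ is zero or everything. If all $\theta_i>0$, written $\theta>0$, stability means that $V_\infty$ generates the representation.

On the stable locus $\bM^s$, the group $G$ acts freely and $\mm$ is a submersion. The quiver variety is $X=\mm^{-1}(0)^s/G$. We assume that it is nonempty.

Let $c_{ij}$ be the number of edges between $i$ and $j$, with loops counted twice. On $\Z^{Q_0}=\bigoplus\Z\alpha_i$ put
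\[
(\alpha_i,\alpha_j)=2\delta_{ij}-c_{ij},\qquad \langle\beta,\mu\rangle=\beta\cdot\dw-(\beta,\dv),\qquad \mu_i=\langle\alpha_i,\mu\rangle .
\]
Then $\dim X=\dv\cdot\dw+\sum_i\dv_i\mu_i$. For $i$ without loops, let $s_i\beta=\beta-(\beta,\alpha_i)\alpha_i$. By real roots we mean those of the full subquiver on the vertices without loops.

\subsection{Operations in $K$-theory}

We write $K_H(Y)$ for the Grothendieck group of $H$-equivariant coherent sheaves on $Y$. An equivariant map $f$ from $Y$ to a representation defines the \emph{Koszul pullback}
\[
f^!:K_H(Y)\to K_H(f^{-1}(0)),
\]
given by the alternating sum of Koszul homology sheaves. It commutes with proper pushforward, flat pullback, and tensor product with vector bundles. Also $(f,f')^!=f^!f'^!=f'^!f^!$.

If $P\subset G$ is parabolic and $G\times H$ acts on $Y$, let
\[
\Ind_P^G:K_{P\times H}(Y)=K_{G\times H}(G/P\times Y)\to K_{G\times H}(Y)
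\]
be the pushforward. A class on a closed $P\times H$-invariant subscheme of $Y$ is first pushed forward to $Y$. When $G$ acts freely, we identify the target with $K_H(Y/G)$.

\subsection{Vertex functions}

We adjoin $q^{1/2}$ and $\hbar^{1/2}$, and we expand all rational functions as Laurent series in $q^{1/2}$. For $d\in\Z$ let $(x)_d=\Phi(x)/\Phi(q^dx)$ and
\[
\{x\}_d=\kappa^{d/2}\frac{(\hbar x)_d}{(qx)_d}.
\]
Directly from the definition,
\begin{equation}\label{eq:bracket}
\{x\}_{d+e}=\{x\}_d\{q^dx\}_e,\qquad\{\hbar^{-1}x^{-1}\}_{-d}=\{x\}_d .
\end{equation}

Let $\sigma$ be a cocharacter of $G$, and let $\deg\sigma\in\Z^{Q_0}$ be its pairing with the characters $\det V_i$. We call the pairing of $\sigma$ with a weight $x$ the \emph{degree} $d(x)$. A superscript such as $\ge0$ selects the part of a representation in the indicated degrees. Let $P_\sigma$ be the parabolic subgroup with Lie algebra $\g^{\ge0}$. By equivariance, the moment map restricts to
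\[
\mm_\sigma:\bM^{\ge0}\cap\bM^s\to(\g^\flat)^{\ge0}.
\]
Put $Z_\sigma=\mm_\sigma^{-1}(0)$ and $\cO_\sigma=\mm_\sigma^![\cO]\in K_{P_\sigma\times\bT}(Z_\sigma)$. For a virtual representation $\mathcal{E}$, put
\[
N_\sigma(\mathcal{E})=\prod_{x\in\mathcal{E}^{>0}}\frac{\{x\}_{d(x)}}{1-\hbar x}
=\prod_{x\in\mathcal{E}^{>0}}\kappa^{d(x)/2}\frac{(q\hbar x)_{d(x)-1}}{(qx)_{d(x)}} .
\]
This is an invertible Laurent series with coefficients in $K_{P_\sigma\times\bT}(\mathrm{pt})$, and it is multiplicative in $\mathcal{E}$. For a descendant $\tau\in K_{G\times\bT}(\mathrm{pt})$, let $\tau_\sigma$ be obtained by replacing each weight $x$ by $q^{d(x)}x$. The vertex function is
\begin{equation}\label{eq:vertex}
\ver_X^{(\tau)}(\zeta)=\sum_{\sigma\text{ dominant}}\zeta^{\deg\sigma}\,\Ind_{P_\sigma}^G\big(N_\sigma(\cT)\,\tau_\sigma\,\cO_\sigma\big).
\end{equation}
We omit $\tau$ when it is $1$.

Formula \eqref{eq:vertex} is the usual $\Cs_q$-localization of the vertex function of \cite{Ok}, as we briefly recall. The $\Cs_q$-fixed locus in the space of quasimaps nonsingular at $\infty$ is $\bigsqcup_\sigma Z_\sigma/P_\sigma$; see \cite{CFK,We}. The fixed part of the deformation complex is $\g^{\ge0}\to\bM^{\ge0}\to(\g^\flat)^{\ge0}$, so the virtual structure sheaf of the fixed locus is $\cO_\sigma$. A weight $x$ of $\cT$ of degree $d>0$, together with its dual, contributes
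\[
x(q+\dots+q^d)-\hbar^{-1}x^{-1}(q^{-1}+\dots+q^{1-d})
\]
to the virtual normal bundle. Its inverse Euler class is $\frac{(q\hbar x)_{d-1}}{(qx)_d}\prod_{a=1}^d(-q^ax)$. Its share of the square root of the normalized virtual canonical bundle is $\kappa^{d/2}\prod_{a=1}^d(q^ax)^{-1}$. The product of the two is $(-1)^d$ times the factor of $N_\sigma(\cT)$. The signs and the twist by the polarization only rescale the K\"ahler parameters, and we absorb them into $\zeta$.

In the normalization $\mathsf{V}(z)$ of \cite{DKL}, a weight $x$ of degree $d$ in the polarization $\mathbf{N}-\g$ contributes $\kappa^d(\hbar x)_d/(qx)_d$; see the localization formulas in \cite[\S4]{DKL}. Thus
\begin{equation}\label{eq:dictionary}
\mathsf{V}(z)=\ver_X(\zeta),\qquad\zeta_i=\kappa^{a_i/2}z_i,\qquad a_i=\dw_i+\sum_{h(e)=i}\dv_{t(e)}-\sum_{t(e)=i}\dv_{h(e)} .
\end{equation}

All sums below converge in the sense of the next lemma. We may therefore multiply them by power series in any monomial $\zeta^\beta$ with $\theta\cdot\beta>0$.

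\begin{lemma}\label{lem:finite}
For each $C$, only finitely many dominant $\sigma$ satisfy $Z_\sigma\ne\emptyset$ and $\theta\cdot\deg\sigma\le C$.
\end{lemma}

\begin{proof}
Place $V_\infty$ in degree $0$. At a point of $Z_\sigma$ the subspaces $V^{\ge k}$ are subrepresentations, and $\theta\cdot\deg\sigma=\sum_{k\in\Z}\theta\cdot\dim V^{\ge k}$. Each proper nonzero $V^{\ge k}$ contributes at least some $\epsilon>0$ that depends only on $\theta$ and $\dv$. So the weights of $\sigma$ are at most $C/\epsilon$ in absolute value.
\end{proof}

\subsection{Isolated fixed quasimaps}

Let $p\in X$ be fixed by a torus mapping to $\bT$, and suppose that each $V_i$ has distinct weights at $p$. Choose a weight basis. An assignment $d$ of integer degrees to the basis vectors is \emph{admissible} if no nonzero matrix entry of the representation lowers the degree. Here the framing has degree $0$. Such an assignment gives a degree $d(x)$ to each weight $x$ of $\cT|_p$.

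\begin{lemma}\label{lem:loc}
Suppose that, for every admissible $d$, the weight $\hbar^{-1}$ does not occur in $\cT|_p$ in positive degree. Then
\[
\ver_X|_p=\sum_{d\text{ admissible}}\zeta^{\deg d}\prod_{x\in\cT^{>0}}\{x\}_{d(x)} .
\]
\end{lemma}

\begin{proof}
The fiber of $Z_\sigma/P_\sigma\to X$ over $p$ is a closed subscheme of $G/P_\sigma$. The fixed locus in $G/P_\sigma$ is finite and reduced. So the fixed loci in these fibers consist of reduced points, indexed by admissible assignments. At such a point the virtual tangent space of the fiber is $\cT^{\ge0}-T_pX=-\cT^{<0}$. The weights of $\cT^{<0}$ are $\hbar^{-1}x^{-1}$ for $x\in\cT^{>0}$, and none of them is trivial. By virtual localization \cite{Qu}, the point contributes $N_\sigma(\cT)\prod_{x\in\cT^{>0}}(1-\hbar x)$.
\end{proof}

By \eqref{eq:bracket}, the product may equally be taken over all weights of any polarization.

\section{The branching rule}\label{sec:branch}

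\subsection{Cutting a quiver}

Fix a partition $Q_0=S_1\sqcup S_2$, so that $G=G_1\times G_2$. Write $\bM=\bM_1\oplus\bM_2$, where $\bM_2$ consists of the arrows with at least one end in $S_2$. Put $\cT_r=\bM_r-\g_r-\g_r^\flat$, so that $\cT=\cT_1+\cT_2$.

The pair $(G_1,\bM_1)$ is the gauge theory of the full subquiver on $S_1$. The pair $(G_2,\bM_2)$ is the gauge theory of the full subquiver on $S_2$, with a copy of $V_k$ added to the framing for each edge from $S_2$ to $k\in S_1$. Let $\mm_1,\mm_2$ be their moment maps, and let $X_1,X_2$ be their quiver varieties for the restrictions of $\theta$. A slant sum is the case of a single connecting edge $\star_1\to\star_2$ with $\dw_{\star_2}=0$.

The moment map $\varphi:\bM_2\to\g_1^\flat$ of the $G_1$-action is $G_2$-invariant, so it descends to $X_2$. We have $\mm=(\mm_1+\varphi,\mm_2)$. Let $\Omega\subset\bM_1\times X_2$ be the open set of pairs that are stable as representations of $Q$.

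\begin{lemma}\label{lem:cut}
The $\bM_2$-component of a stable point of $\bM$ is stable. Hence
\[
X=\big(\Omega\cap\{\mm_1+\varphi=0\}\big)/G_1 .
\]
\end{lemma}

\begin{proof}
A subrepresentation for the second theory contains either none or all of its framing. Extend it by zero in the first case, and by $V_\infty\oplus\bigoplus_{k\in S_1}V_k$ in the second. The result is a subrepresentation for $Q$ with the same value of $\theta\cdot\dim$.
\end{proof}

\subsection{Twisted vertex functions with supports}\label{sec:supports}

Fix a cocharacter $\sigma$ of $G_1$ and put
\[
Y_\sigma=\varphi^{-1}\big((\g_1^\flat)^{\ge0}\big)\subset X_2 .
\]
For a dominant cocharacter $\eta$ of $G_2$, grade $\bM_2$ by $(\sigma,\eta)$. Let $\cO_{2,(\sigma,\eta)}$ be the Koszul pullback of $[\cO]$ under $\mm_2:\bM_2^{\ge0}\cap\bM_2^s\to(\g_2^\flat)^{\ge0}$. Since $\varphi(\bM_2^{\ge0})\subset(\g_1^\flat)^{\ge0}$, this class lives over $Y_\sigma$. For $\tau_2\in K_{G\times\bT}(\mathrm{pt})$ we can thus define
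\begin{equation}\label{eq:supports}
\sver_2^{(\tau_2),\sigma}=\sum_\eta\zeta_2^{\deg\eta}\,\Ind_{P_\eta}^{G_2}\big(N_{(\sigma,\eta)}(\cT_2)\,(\tau_2)_{(\sigma,\eta)}\,\cO_{2,(\sigma,\eta)}\big),
\end{equation}
with coefficients in $K_{P_\sigma\times\bT}(Y_\sigma)((q^{1/2}))$.

Its pushforward $\ver_2^{(\tau_2),\sigma}$ to $X_2$ is the $\sigma$-twisted vertex function. Indeed, it is given by \eqref{eq:vertex} with the framing graded by $\sigma$. Lemma \ref{lem:loc} applies to it with this grading of the framing. So does Lemma \ref{lem:finite}, since the finitely many $k$ within the range of the framing degrees contribute a bounded amount.

\subsection{Branching}

\begin{theorem}\label{thm:branch}
Let $\tau_1\in K_{G_1\times\bT}(\mathrm{pt})$ and $\tau_2\in K_{G\times\bT}(\mathrm{pt})$. Then
\[
\ver_X^{(\tau_1\tau_2)}=\sum_{\sigma}\zeta_1^{\deg\sigma}\,\Ind_{P_\sigma}^{G_1}\Big(N_\sigma(\cT_1)\,(\tau_1)_\sigma\cdot(\mm_1+\varphi)^!\big([\cO_{\bM_1^{\ge0}}]\boxtimes\sver_2^{(\tau_2),\sigma}\big)\big|_\Omega\Big).
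\]
The sum is over dominant cocharacters of $G_1$, and $\mm_1+\varphi$ is regarded as a map from $\bM_1^{\ge0}\times Y_\sigma$ to $(\g_1^\flat)^{\ge0}$.
\end{theorem}

\begin{proof}
Consider the term of \eqref{eq:vertex} indexed by $(\sigma,\eta)$. We have $\bM^{\ge0}=\bM_1^{\ge0}\times\bM_2^{\ge0}$ and $\mm_{(\sigma,\eta)}=(\mm_1+\varphi,\mm_2)$. By Lemma \ref{lem:cut},
\[
\cO_{(\sigma,\eta)}=(\mm_1+\varphi)^!\big([\cO_{\bM_1^{\ge0}}]\boxtimes\cO_{2,(\sigma,\eta)}\big)\big|_{\bM^s}.
\]
Also $N_{(\sigma,\eta)}(\cT)=N_\sigma(\cT_1)N_{(\sigma,\eta)}(\cT_2)$ and $\Ind_{P_\sigma\times P_\eta}^G=\Ind_{P_\sigma}^{G_1}\Ind_{P_\eta}^{G_2}$.

The inner induction is the proper pushforward along
\[
\bM_1^{\ge0}\times\big(\mm_2^{-1}(0)^s\cap\bM_2^{\ge0}\big)/P_\eta\longrightarrow\bM_1^{\ge0}\times Y_\sigma .
\]
The map $\mm_1+\varphi$, the stable locus, and the class $N_\sigma(\cT_1)(\tau_1)_\sigma$ are all pulled back from the target. So the inner induction commutes with the corresponding three operations. Summing over $\eta$ produces \eqref{eq:supports}.
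\end{proof}

\subsection{Branching at fixed points}

Let $\rr\in\mm_1^{-1}(0)^s$ represent a point $p_1\in X_1^\bT$. There is a homomorphism $\rho:\bT\to G_1$ such that $\iota=(\rho,\mathrm{id}):\bT\to G_1\times\bT$ fixes $\rr$. Let $p_2\in X_2$ be fixed by $\iota(\bT)$, with $\varphi(p_2)=0$ and $(\rr,p_2)\in\Omega$. The last condition is automatic if $\theta>0$ or $\theta<0$. Then $(\rr,p_2)$ defines a fixed point $p_1\#p_2\in X^\bT$.

Let $F_\sigma\subset G_1/P_\sigma$ be the fiber over $p_1$ of the $\Cs_q$-fixed quasimaps to $X_1$ of type $\sigma$, and let $\cO^{\mathrm{vir}}$ be its virtual structure sheaf. The coefficients of $\ver_2^{(\tau_2),\sigma}$ lie in $K_{G_1\times\bT}(G_1/P_\sigma\times X_2)$. Restricting them along $\iota$ to $G_1/P_\sigma\times\{p_2\}$ gives a class $\ver_2^{(\tau_2),\sigma}|_{p_2}$ on the flag variety.

\begin{theorem}\label{thm:fixed}
We have
\[
\ver_X^{(\tau_1\tau_2)}\big|_{p_1\#p_2}=\sum_\sigma\zeta_1^{\deg\sigma}\,\chi\Big(F_\sigma,\ \cO^{\mathrm{vir}}\otimes N_\sigma(\cT_1)\,(\tau_1)_\sigma\otimes\ver_2^{(\tau_2),\sigma}|_{p_2}\Big).
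\]
\end{theorem}

\begin{proof}
We deform away the coupling between the two theories. Let $\Omega'=\Omega\cap(\bM_1^s\times X_2)$ and
\[
\mathcal{X}=\{(\rr',y,t)\in\Omega'\times\mathbb{A}^1\mid\mm_1(\rr')+t\varphi(y)=0\}.
\]
This is smooth over $\mathbb{A}^1$, because $\mm_1$ is a submersion on $\bM_1^s$. In the $\sigma$-term of Theorem \ref{thm:branch}, replace $\Omega$ by $\Omega'\times\mathbb{A}^1$ and $\mm_1+\varphi$ by $\mm_1+t\varphi$. We obtain a series $c_\sigma$ of equivariant classes on $\mathcal{X}$.

Since $\varphi(p_2)=0$, the $\iota(\bT)$-fixed line $t\mapsto(\rr,p_2,t)$ lies in $\mathcal{X}$. By homotopy invariance, $c_\sigma$ has the same value at its points $t=0$ and $t=1$. Restriction to the fiber $t=t_0$ is the operation $(t-t_0)^!$, which commutes with $\Ind$ and with $(\mm_1+t\varphi)^!$. So the value at $t=1$ is the $\sigma$-term of Theorem \ref{thm:branch} at $p_1\#p_2$.

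At $t=0$ the Koszul pullback acts on the first factor only. There $c_\sigma$ restricts to
\[
\zeta_1^{\deg\sigma}\Ind_{P_\sigma}^{G_1}\Big(N_\sigma(\cT_1)\,(\tau_1)_\sigma\cdot\mm_1^![\cO_{\bM_1^{\ge0}}]\boxtimes\ver_2^{(\tau_2),\sigma}\Big).
\]
By base change, its value at $(\rr,p_2)$ is the $\sigma$-term in the statement.
\end{proof}

\begin{remark}
Consider a slant sum in which $p_1$ is split over $\star_1$ and $p_2$ is fixed by the whole framing torus and by $\Cs_\hbar$. Then $\varphi(p_2)=0$ for weight reasons. The class $\ver_2^{(\tau_2),\sigma}|_{p_2}$ is pulled back from a flag variety of $V_{\star_1}$ with isolated $\bT$-fixed points. On each $\bT$-fixed component of $F_\sigma$ it is therefore a scalar, namely a twisted vertex function at $p_2$. So $\bT$-localization turns Theorem \ref{thm:fixed} into \cite[Theorem 1.2]{DKL}.
\end{remark}

\section{Reflections and vertex functions}\label{sec:reflect}

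\subsection{A hypergeometric transformation}

For variables $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_m)$, let
\[
A(x|y)=\sum_{d\in\mathbb{N}^k}\zeta^{|d|}A_d(x|y),\qquad
A_d(x|y)=\prod_{i,l=1}^k\{q^{d_i-d_l}x_i/x_l\}_{d_l}\prod_{i=1}^k\prod_{j=1}^m\{x_i/y_j\}_{d_i}.
\]
The next identity is a form of the known transformation \cite{LSW,HLNR,OS}. We include a proof, by the standard method of comparing residues, in order to fix the normalization.

\begin{proposition}\label{prop:euler}
We have $A(x|y)=E_{k-m}(\zeta)\,A(y^{-1}|x^{-1})$.
\end{proposition}

\begin{proof}
Put $g(u)=(\kappa^{1/2}-\kappa^{-1/2}u)/(1-u)$, so that $\{u\}_d=\prod_{a=1}^dg(q^au)$ for $d\ge0$. Put $s_i=q^{d_i}x_i$, and let $S$ be the multiset $\{q^bx_l\mid1\le l\le k,\ 0\le b<d_l\}$. Then
\begin{equation}\label{eq:boxes}
A_d(x|y)=\prod_{w\in S}\Big(\prod_{i=1}^kg(s_i/w)\prod_{j=1}^mg(qw/y_j)\Big).
\end{equation}
The series $A$ is symmetric in $x$ and in $y$. So it suffices to study its poles along $x_2=q^rx_1$ with $r\ge0$, and along $y_1=q^rx_1$ with $r\ge1$.

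First consider $x_2=q^rx_1$. The product \eqref{eq:boxes} has the singular factor $g(q^rx_1/x_2)$ if $r\le d_1<r+d_2$, and the singular factor $g(x_2/q^rx_1)$ if $r+d_2<d_1$. It has no other singular factors. The involution $(d_1,d_2)\mapsto(r+d_2,d_1-r)$ exchanges the two cases and preserves $|d|$. On the divisor it swaps $s_1$ with $s_2$ and preserves $S$, so the remaining factors agree there. Since $g(u)+g(1/u)$ is constant, the poles cancel in pairs.

Next consider $y_1=q^rx_1$. Only the terms with $d_1\ge r$ have a pole, and it is simple. Put
\[
x'=(q^rx_1,x_2,\dots),\qquad y'=(q^{-r}y_1,y_2,\dots),\qquad d'=(d_1-r,d_2,\dots).
\]
Separating the elements $x_1,\dots,q^{r-1}x_1$ of $S$ gives
\[
A_d(x|y)=A_{d'}(x'|y)\prod_i\{s_i/x_1'\}_r\prod_j\{x_1/y_j\}_r .
\]
Only the factor $\{x_1/y_1\}_r$ is singular. On the divisor we have $x_1'=y_1$, and \eqref{eq:bracket} gives
\[
\{x_i'/y_1\}_{d_i'}\{s_i/y_1\}_r=\{x_i'/y_1\}_r\{x_i'/y_1'\}_{d_i'} .
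\]
Hence $A(x|y)-\zeta^rB\,A(x'|y')$ is regular along the divisor, where
\[
B=\{1\}_r\{x_1/y_1\}_r\prod_{i\ge2}\{x_i/y_1\}_r\prod_{j\ge2}\{x_1/y_j\}_r .
\]

The divisor, the factor $B$, and the substitution $(x|y)\mapsto(x'|y')$ are unchanged by the involution $(x|y)\mapsto(y^{-1}|x^{-1})$. Let $D(x|y)$ be the difference of the two sides of the proposition. Then $D(x|y)-\zeta^rB\,D(x'|y')$ is also regular along the divisor.

Suppose that $D$ vanishes below order $n$ in $\zeta$. Since $r\ge1$, its $n$th coefficient has no poles, so it is a Laurent polynomial in $x$ and $y$. It stays finite as any one variable tends to $0$ or $\infty$, so it is constant. To compute the constant, take the limit $x_1\ll\dots\ll x_k\ll y_1\ll\dots\ll y_m$. We have $g(0)=\kappa^{1/2}$ and $g(\infty)=\kappa^{-1/2}$, and the $q$-binomial theorem gives $\sum_d\{1\}_d\zeta^d=E_1(\zeta)$. Therefore
\[
A(x|y)\to\prod_{l=1}^kE_1\big(\kappa^{(2l-1-k+m)/2}\zeta\big),\qquad
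A(y^{-1}|x^{-1})\to\prod_{l=1}^mE_1\big(\kappa^{(2l-1-m+k)/2}\zeta\big).
\]
By \eqref{eq:E}, the ratio of these limits is $E_{k-m}(\zeta)$. So the constant is zero, and $D=0$ by induction on $n$.
\end{proof}

\subsection{Grassmannians with supports}

Let $U$, $V$, and $V'$ have dimensions $k+m$, $k$, and $m$. Consider two theories with one gauge vertex and framing $U$:
\begin{align*}
(a,b)\in\bM_+&=\Hom(U,V)\oplus\hbar^{-1}\Hom(V,U),&&ab=0,\quad a\text{ surjective},\\
(a',b')\in\bM_-&=\hbar^{-1}\Hom(U,V')\oplus\Hom(V',U),&&a'b'=0,\quad b'\text{ injective}.
\end{align*}
The maps $(a,b)\mapsto(\ker a,ba)$ and $(a',b')\mapsto(\im b',b'a')$ identify both quiver varieties with
\[
Y=\{(K,\xi)\mid K\subset U,\ \dim K=m,\ \xi\in\hbar^{-1}\End U,\ \im\xi\subset K\subset\ker\xi\}.
\]
These identifications are $GL(U)\times\Cs_\hbar$-equivariant.

Let $\nu=(\nu_1,\dots,\nu_{k+m})$ be a cocharacter of a maximal torus $T_U\subset GL(U)$, and put $|\nu|=\sum_l\nu_l$. Let $Y^\nu\subset Y$ be the locus where $\xi\in\operatorname{Lie}P_\nu$. Formula \eqref{eq:supports}, with $GL(U)$ in place of $G_1$, defines two series $\sver_\pm^\nu$ with coefficients in $K_{P_\nu\times\Cs_\hbar}(Y^\nu)((q^{1/2}))$.

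\begin{proposition}\label{prop:rankone}
We have $\sver_+^\nu(\zeta)=\zeta^{|\nu|}E_{k-m}(\zeta)\,\sver_-^\nu(\zeta^{-1})$.
\end{proposition}

\begin{proof}
We first show that a class in $K_{P_\nu\times\Cs_\hbar}(Y^\nu)$ is determined by pushing it forward to $Y$ and restricting to the $T_U\times\Cs_\hbar$-fixed points. Choose a Borel subgroup $B$ with $T_U\subset B\subset P_\nu$. Restriction from $P_\nu$ to $B$ is split by $\Ind_B^{P_\nu}$, and restriction from $B$ to $T_U$ is an isomorphism. So we may pass to $K_{T_U\times\Cs_\hbar}(Y^\nu)$.

The projection of $Y^\nu$ to the Grassmannian is $B$-equivariant with linear fibers. Over each $B$-orbit it is therefore a vector bundle, and so $Y^\nu$ has an invariant paving by affine spaces. By the cellular fibration lemma \cite[Lemma 5.5.1]{CG}, $K_{T_U\times\Cs_\hbar}(Y^\nu)$ is a free module over the representation ring. The fixed points of $Y$ are isolated and all lie in $Y^\nu$. By the localization theorem, the map in question becomes an isomorphism over the fraction field. By freeness it is injective.

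It remains to compare the two sides at a fixed point. Let $u_1,\dots,u_{k+m}$ be the weights of $U$. A fixed point is a partition of the indices into sets $I$ and $J$, where $K$ has the weights $u_j$ for $j\in J$.

For $\bM_+$, the space $V$ has weights $u_i$ for $i\in I$, and the admissible degrees are $\nu_i+d_i$ with $d_i\ge0$. For $\bM_-$, the space $V'$ has weights $u_j$ for $j\in J$, and the admissible degrees are $\nu_j-e_j$ with $e_j\ge0$. The weight $\hbar^{-1}$ occurs only in degrees $-d_i$, $-e_j$, and $0$, so Lemma \ref{lem:loc} applies. With the polarizations $\Hom(U,V)-\End V$ and $\Hom(V',U)-\End V'$, it gives
\begin{align*}
\sver_+^\nu(\zeta)\big|_{I,J}&=\sum_d\zeta^{\nu_I+|d|}\,\frac{\prod_{i\in I}\prod_l\{u_i/u_l\}_{\nu_i+d_i-\nu_l}}{\prod_{i,l\in I}\{u_i/u_l\}_{\nu_i+d_i-\nu_l-d_l}},\\
\sver_-^\nu(\zeta^{-1})\big|_{I,J}&=\sum_e\zeta^{-\nu_J+|e|}\,\frac{\prod_{j\in J}\prod_l\{u_l/u_j\}_{\nu_l-\nu_j+e_j}}{\prod_{j,l\in J}\{u_l/u_j\}_{\nu_l-e_l-\nu_j+e_j}},
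\end{align*}
where $\nu_I=\sum_{i\in I}\nu_i$ and $\nu_J=\sum_{j\in J}\nu_j$. Put
\[
x=(q^{\nu_i}u_i)_{i\in I},\qquad y=(q^{\nu_j}u_j)_{j\in J},\qquad C=\prod_{i\in I,\,j\in J}\{u_i/u_j\}_{\nu_i-\nu_j}.
\]
By \eqref{eq:bracket}, the two series equal $\zeta^{\nu_I}C\,A(x|y)$ and $\zeta^{-\nu_J}C\,A(y^{-1}|x^{-1})$. Proposition \ref{prop:euler} finishes the proof.
\end{proof}

\subsection{The reflection formula}

Let $i$ be a vertex without loops. Define
\[
\dv'=\dv+\mu_i\alpha_i,\qquad\theta'\cdot\beta=\theta\cdot s_i\beta,\qquad(\zeta')^\beta=\zeta^{s_i\beta}.
\]
Thus $\zeta_i'=\zeta_i^{-1}$ and $\zeta_j'=\zeta_j\zeta_i^{c_{ij}}$ for $j\ne i$. Let $X'$ be the quiver variety for $\dv'$, $\dw$, and $\theta'$. Its coweight satisfies $\langle\beta,\mu'\rangle=\langle s_i\beta,\mu\rangle$.

\begin{theorem}\label{thm:reflect}
The reflection functor is a $\bT$-equivariant isomorphism $X\cong X'$. For every descendant $\tau$ not involving $V_i$, it gives
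\[
\ver_X^{(\tau)}(\zeta)=E_{-\mu_i}\big(\zeta_i^{\operatorname{sgn}\theta_i}\big)\,\ver_{X'}^{(\tau)}(\zeta').
\]
\end{theorem}

\begin{proof}
Exchanging $X$ and $X'$ changes the signs of $\theta_i$ and $\mu_i$. So we may assume that $\theta_i>0$. We cut both theories with $S_2=\{i\}$. They have the same $G_1$ and $\bM_1$.

Let $U=W_i\oplus\bigoplus_{j\ne i}V_j^{\oplus c_{ij}}$. Collect the arrows into $i$ as a map $a:U\to V_i$. Collect the arrows out of $i$, with their signs in the moment map, as a map $b:V_i\to U$. After twisting the summands of $U$ by characters of $\bT$, we have $\bM_2=\bM_+$ with
\[
k=\dv_i,\qquad m=\dv_i',\qquad k-m=-\mu_i .
\]
In the same way, the corresponding space for $X'$ is $\bM_-$, once $V_i'$ is twisted by $\hbar$. This twist changes the $\bT$-action by central gauge transformations, so it affects neither $X'$ nor $\ver^{(\tau)}_{X'}$. Thus $X_2=X_2'=Y$. In both theories $\varphi$ is the image of $-\xi$ under the map dual to $\g_1\to\End U$.

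We check that $\Omega=\Omega'$; this is the usual construction of the reflection functor \cite{Lu,Ma,Na}. Fix $\rr\in\bM_1$ and $(K,\xi)\in Y$. Take subspaces $L_j\subset V_j$ for $j\ne i$, including $j=\infty$, that are invariant under $\rr$. They determine a subspace $L_U\subset U$. To complete them to a subrepresentation, we need
\[
a(L_U)\subset L_i\subset b^{-1}(L_U),\qquad\text{respectively}\qquad a'(L_U)\subset L_i'\subset(b')^{-1}(L_U).
\]
In both cases this is possible exactly when $\xi L_U\subset L_U$. Since $\theta_i>0$ and $\theta_i'=-\theta_i$, the least values of $\theta\cdot\dim L$ and $\theta'\cdot\dim L'$ are
\[
\sum_{j\ne i}\theta_j\dim L_j+\theta_i\big(\dim L_U-\dim(L_U\cap K)\big),\qquad
\sum_{j\ne i}\theta_j'\dim L_j-\theta_i\dim(L_U\cap K).
\]
These are equal, because $\theta_j'=\theta_j+c_{ij}\theta_i$ and $\theta_\infty'=\theta_\infty+\dw_i\theta_i$. So $\Omega=\Omega'$, and $X\cong X'$ by Lemma \ref{lem:cut}.

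Now apply Theorem \ref{thm:branch} to $X$ and to $X'$, with $\tau_1=\tau$ and $\tau_2=1$. The two formulas differ only in the K\"ahler parameters and the classes with supports. A cocharacter $\sigma$ of $G_1$ induces a cocharacter $\nu$ of $GL(U)$ with $|\nu|=\sum_{j\ne i}c_{ij}(\deg\sigma)_j$. The two classes with supports are obtained from $\sver_+^\nu$ and $\sver_-^\nu$ by restricting along $P_\sigma\times\bT\to P_\nu\times\Cs_\hbar$ and pushing forward along $Y^\nu\subset Y_\sigma$. By Proposition \ref{prop:rankone},
\[
\zeta_1^{\deg\sigma}\,\sver_+^\nu(\zeta_i)=E_{-\mu_i}(\zeta_i)\prod_{j\ne i}\big(\zeta_j\zeta_i^{c_{ij}}\big)^{(\deg\sigma)_j}\,\sver_-^\nu(\zeta_i^{-1}),
\]
where $\zeta_1$ denotes the K\"ahler parameters of $S_1$. So the theorem holds for each $\sigma$-term separately. Lemma \ref{lem:finite} allows us to sum over $\sigma$.
\end{proof}

\section{Consequences}\label{sec:cons}

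\subsection{Zero-dimensional quiver varieties}

Recall that $R(\mu)$ is the set of positive real roots $\beta$ with $\langle\beta,\mu\rangle<0$. The reflection $s_i$ permutes the positive real roots other than $\alpha_i$. Hence
\begin{equation}\label{eq:roots}
R(\mu)=\{\alpha_i\}\sqcup s_iR(\mu')\qquad\text{if }\mu_i<0 .
\end{equation}

\begin{theorem}\label{thm:point}
If $\dim X=0$, then $X$ is a point and
\begin{equation}\label{eq:product}
\ver_X(\zeta)=\prod_{\beta\in R(\mu)}E_{-\langle\beta,\mu\rangle}\big(\zeta^{\operatorname{sgn}(\theta\cdot\beta)\,\beta}\big).
\end{equation}
In particular, \cite[Conjecture 1.5]{DKL} holds.
\end{theorem}

\begin{proof}
We use induction on $\sum_i\dv_i$. If $\dv=0$, then $\ver_X=1$ and $R(\mu)$ is empty.

Let $\dv\ne0$. Then $\dv\cdot\dw>0$, since otherwise every representation would be decomposable and hence unstable. From $0=\dv\cdot\dw+\sum_i\dv_i\mu_i$ we get a vertex $i$ with $\mu_i<0$. It has no loops, since $c_{ii}\ge2$ forces $\mu_i\ge0$. The reflected variety $X'\cong X$ has smaller total dimension vector, so \eqref{eq:product} holds for it. For $\beta=s_i\beta'$ we have
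\[
\langle\beta',\mu'\rangle=\langle\beta,\mu\rangle,\qquad\theta'\cdot\beta'=\theta\cdot\beta,\qquad(\zeta')^{\beta'}=\zeta^\beta .
\]
So Theorem \ref{thm:reflect} and \eqref{eq:roots} give \eqref{eq:product} for $X$.

Now let $\theta>0$ and put $\hat z_i=\kappa^{-\mu_i/2}\zeta_i$. If $\langle\beta,\mu\rangle=-n$, then $\hat z^\beta=\kappa^{n/2}\zeta^\beta$. So \eqref{eq:product} reads
\begin{equation}\label{eq:conj}
\ver_X=\prod_{\beta\in R(\mu)}\ \prod_{a=1}^{-\langle\beta,\mu\rangle}\frac{\Phi\big(\hbar(\hbar/q)^{a-1}\hat z^\beta\big)}{\Phi\big((\hbar/q)^{a-1}\hat z^\beta\big)} .
\end{equation}
By \eqref{eq:dictionary}, $\hat z_i=\kappa^{b_i}z_i$ with $b_i=\dv_i-\sum_{t(e)=i}\dv_{h(e)}$. In the notation of \cite{DKL}, $e^{-\alpha_i}=\kappa^{b_i}z_i^{-1}$. Replacing $z$ by $z^{-1}$ and $\beta$ by $-\alpha$ turns \eqref{eq:conj} into their conjecture.
\end{proof}

\begin{example}
Let $Q$ have two vertices joined by $r\ge2$ edges. Take $\dw=(1,0)$, $\dv=(r^2,r)$, and $\theta>0$. This is not a slant sum, and $Q$ is of indefinite type for $r\ge3$. Reflections at the vertices $1,2,1$ take $\dv$ to $(1,r)$, $(1,0)$, and $(0,0)$. Hence
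\[
\ver_X=E_{r^2-1}(\zeta_1)\,E_r(\zeta_1^r\zeta_2)\,E_1(\zeta_1^{r^2-1}\zeta_2^r).
\]
\end{example}

\subsection{Gluing a point}

We return to an arbitrary partition $Q_0=S_1\sqcup S_2$ and suppose that $X_2$ is a point. Let $i_1,\dots,i_l\in S_2$ be the successive reflections that reduce its dimension vector to zero, as in the proof of Theorem \ref{thm:point}. Put $u=s_{i_1}\cdots s_{i_l}$, acting on $\Z^{Q_0}$. Let $X_1^u$ be the quiver variety of $(G_1,\bM_1)$ with stability parameter $(\theta\cdot u\alpha_k)_{k\in S_1}$.

\begin{corollary}\label{cor:glue}
We have $X\cong X_1^u$, and for every $\tau\in K_{G_1\times\bT}(\mathrm{pt})$,
\[
\ver_X^{(\tau)}(\zeta)=\ver_{X_2}(\zeta_2)\cdot\ver_{X_1^u}^{(\tau)}\big((\zeta^{u\alpha_k})_{k\in S_1}\big).
\]
If $\theta>0$, then $X_1^u=X_1$.
\end{corollary}

\begin{proof}
For $j\in S_2$, the numbers $\mu_j$ and $\theta_j$ are the same for $X$ and for $X_2$. This remains true after reflections in $S_2$. Apply Theorem \ref{thm:reflect} to $X$ at $i_1,\dots,i_l$. The prefactors multiply to $\ver_{X_2}$, and the final dimension vector vanishes on $S_2$. Finally, $(\alpha_k,\alpha_j)\le0$ for $k\in S_1$ and $j\in S_2$, so $u\alpha_k-\alpha_k\in\mathbb{N}^{S_2}$. Thus $\theta>0$ implies $\theta\cdot u\alpha_k>0$.
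\end{proof}

\subsection{Okada's conjecture}

Let $P$ be a connected $d$-complete poset, and let $c:P\to\Gamma$ be its coloring by the vertices of its top tree $\Gamma$. We write $\sim$ for adjacency of colors. Form $\hat P=P\cup\{\hat1\}$ by adjoining a new greatest element. Give it a new color $\infty$, adjacent only to the color of the top element of $P$.

Proctor showed that $P$ is ranked and is the heap of a dominant minuscule element in the Weyl group of $\Gamma$ \cite{Pr1,Pr2}; see also \cite{St,NO}. We use this in the following form.
\begin{itemize}
\item[(P1)] $P$ has a greatest element. All saturated chains from $x$ to $\hat1$ have the same length $\delta(x)$.
\item[(P2)] Elements with equal or adjacent colors are comparable. If $x$ covers $y$, then $c(x)\sim c(y)$.
\item[(P3)] For $x\in P$, we have $\#\{y\in\hat P\mid y>x,\ c(y)\sim c(x)\}-2\,\#\{y\in P\mid y>x,\ c(y)=c(x)\}=1$.
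\end{itemize}

A \emph{$P$-partition} is an order-reversing map $\pi:P\to\mathbb{N}$. We put $\pi(\hat1)=0$ and $z^\pi=\prod_{x\in P}z_{c(x)}^{\pi(x)}$. The Peterson--Proctor formula, proved for instance in \cite{NO}, states that
\begin{equation}\label{eq:PP}
\sum_\pi z^\pi=\prod_{x\in P}\frac1{1-z[H(x)]},
\end{equation}
where the $z[H(x)]$ are the hook monomials. Let $f(n;m)=(t^{m+1})_n/(qt^m)_n$. For $y<x$ write $\pi_{yx}=\pi(y)-\pi(x)$ and $\delta_{yx}=\delta(y)-\delta(x)$. Okada's weight is
\[
W_P(\pi)=\frac{\displaystyle\prod_{y<x\text{ in }\hat P,\ c(y)\sim c(x)}f\big(\pi_{yx};\tfrac{\delta_{yx}-1}2\big)}
{\displaystyle\prod_{y<x\text{ in }P,\ c(y)=c(x)}f\big(\pi_{yx};\tfrac{\delta_{yx}}2\big)\,f\big(\pi_{yx};\tfrac{\delta_{yx}}2-1\big)} .
\]
The second arguments are nonnegative integers, since $\Gamma$ is bipartite.

\begin{theorem}\label{thm:okada}
For every connected $d$-complete poset $P$,
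\[
\sum_\pi W_P(\pi)\,z^\pi=\prod_{x\in P}\frac{\Phi\big(t\,z[H(x)]\big)}{\Phi\big(z[H(x)]\big)} .
\]
\end{theorem}

\begin{proof}
Orient $\Gamma$ arbitrarily. Let $V_i$ have a basis $e_x$ indexed by the elements of color $i$. Take a one-dimensional framing $\C e_{\hat1}$ at the color of the top element, and let $\theta>0$. Let $X$ be the resulting quiver variety. Put $t=\hbar$.

We first construct a point of $X$, following the heap modules of \cite{DEKM}. For each cover $x\gtrdot y$, let the arrow $c(x)\to c(y)$ send $e_x$ to $\gamma_{xy}e_y$ with $\gamma_{xy}\ne0$. All other matrix entries are zero. The moment map applied to $e_x$ is a signed sum over chains $x\gtrdot x'\gtrdot y$ with $c(y)=c(x)$.

By (P1) and (P2), each $x$ has at most one such $y$, and each $y$ has at most one such $x$. All elements strictly between them are covered by $x$, so their colors are adjacent to $c(x)$. Comparing (P3) at $x$ and at $y$ shows that there are exactly two such elements. By induction on $\delta(y)$, we can therefore choose nonzero scalars so that the two terms cancel. The representation is generated by $e_{\hat1}$, so it defines a point $p\in X$. Moreover $\dim X=0$: summing (P3) over $x$ and using (P2) gives $\dv\cdot\dw+\sum_e\dv_{t(e)}\dv_{h(e)}=\sum_i\dv_i^2$.

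Next we compute $\ver_X$. Use the one-dimensional torus that acts on every arrow with weight $\hbar^{-1/2}$. At $p$, the vector $e_x$ has weight $\hbar^{\delta(x)/2}$. These weights are distinct within each color, and the admissible assignments are exactly the $P$-partitions. Apart from weights of degree zero, $\cT|_p$ consists of the following weights and their duals:
\begin{itemize}
\item $\hbar^{(\delta_{yx}-1)/2}$ in degree $\pi_{yx}\ge0$, for each pair $y<x$ with adjacent colors;
\item $\hbar^{\delta_{yx}/2}$ and $\hbar^{\delta_{yx}/2-1}$ in degree $\pi_{yx}\ge0$ and with multiplicity $-1$, for each pair $y<x$ with equal colors.
\end{itemize}
Only nonnegative powers of $\hbar$ occur in positive degree, so Lemma \ref{lem:loc} applies. Since $\{\hbar^m\}_n=\kappa^{n/2}f(n;m)$, we get
\[
\ver_X=\sum_\pi W_P(\pi)\,\kappa^{\ell(\pi)/2}\zeta^\pi,\qquad
\ell(\pi)=\sum_{y<x,\ c(y)\sim c(x)}\pi_{yx}-2\sum_{y<x,\ c(y)=c(x)}\pi_{yx}.
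\]

For $x\in P$, let $\epsilon(x)$ be the number of $y<x$ with adjacent color minus twice the number of $y<x$ with the same color. By (P2) and (P3), we have $\mu_{c(x)}=\epsilon(x)-1$. The coefficient of $\pi(x)$ in $\ell(\pi)$ is $1-\epsilon(x)=-\mu_{c(x)}$. Hence
\[
\ver_X=\sum_\pi W_P(\pi)\,\hat z^\pi,\qquad\hat z_i=\kappa^{-\mu_i/2}\zeta_i .
\]

If $x$ is minimal, then $\mu_{c(x)}=-1$. The reflection at $c(x)$ then replaces $P$ by $P\setminus\{x\}$, which is empty or again satisfies (P1)--(P3). By \eqref{eq:roots} and induction, $\langle\beta,\mu\rangle=-1$ for all $\beta\in R(\mu)$. So \eqref{eq:conj} becomes
\[
\sum_\pi W_P(\pi)\,\hat z^\pi=\prod_{\beta\in R(\mu)}\frac{\Phi(t\hat z^\beta)}{\Phi(\hat z^\beta)} .
\]
At $q=t$ we have $W_P=1$, and the right side is $\prod_\beta(1-\hat z^\beta)^{-1}$. A power series has at most one factorization of this form. By \eqref{eq:PP}, the monomials $\hat z^\beta$ are therefore the hook monomials in the variables $\hat z$.
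\end{proof}

\end{document}
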